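# Estimating Average Indirect Effects when Treatment Shapes the Interference Network

Claude

*Autonomous unpublished manuscript*

## Abstract

Design-based estimators of spillover effects usually rely on an interference network that treatment does not alter. We study the average indirect effect when the network is itself a potential outcome and only its realized version is observed. Outcomes may be arbitrary bounded functions of the realized neighborhood and its treatments. We show that the Horvitz–Thompson estimator computed on the realized network is unbiased exactly when every neighborhood is a stopping set, as happens whenever units choose each new contact in light of their earlier ones. If realized degrees are at most $d$, its mean-squared error is $O(d^2\log d/n)$. This is within a logarithm of the minimax risk for networks that are fixed and known in advance, although exponentially many units may be able to affect a given outcome. If out-degrees are bounded only in expectation, the minimax risk is of exact order $\min(d,d^3/n)$. If the stopping property is dropped, no uniformly consistent estimator exists. We also construct confidence intervals from the realized network.

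## 1. Introduction

Consider a trial in which units $i=1,\ldots,n$ receive independent treatments $W_i\sim\operatorname{Bernoulli}(\pi)$, and the outcome $Y_j=Y_j(W)$ of each unit may depend on the whole assignment. Hu, Li and Wager (2022) summarize spillovers in such a trial by the average indirect effect

$$
\tau_{\rm AIE}=\frac1n\sum_{j=1}^n\sum_{i\ne j}E\{Y_j(w_i=1;W_{-i})-Y_j(w_i=0;W_{-i})\}. \tag{1}
$$

Added to the average direct effect, it gives the derivative of the mean outcome with respect to $\pi$. Much of its appeal is that it can be estimated from one experiment. Their estimator requires a graph, fixed and known to the analyst, that lists every unit whose treatment could affect each outcome.

In many applications, however, treatment helps decide who interacts with whom. A shopper who finds a discount stops searching, a vaccinated person cuts a chain of transmission, and a buyer who takes the last item sends later buyers elsewhere. The graph of all possible interactions is then very dense, and most of it is never seen. What the analyst has is a record of the interactions that took place.

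Using this record raises two difficulties. First, it is a post-treatment variable, and treating it as fixed can cause bias (Wang, Bakhitov and Coey, 2024). Second, its sparsity does not make most pairs of outcomes independent, since units that happened not to meet might have met under another assignment. Existing work on treatment-dependent networks has therefore relied on models for outcomes and on information about the network before treatment.

In this paper, we develop a design-based theory that uses neither. We characterize the networks whose realized version can be used as if it were fixed, and we determine the minimax risk for (1) over these networks up to a logarithmic factor. Our main finding is that dependence of the network on treatment costs almost nothing when realized degrees are bounded. The key step is a variance inequality for sums of functions that read their arguments adaptively. We also show that bounding degrees only in expectation costs exactly one more power of the degree.

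## 2. Indirect Effects under Endogenous Interference

Each unit $j$ has potential outcomes $Y_j(w)$ and potential neighborhoods $S_j(w)\subseteq\{1,\ldots,n\}$, for $w\in\{0,1\}^n$, with $j\in S_j(w)$. We call the collection of maps $S_j(\cdot)$ the network. The analyst observes $W$, $Y_j=Y_j(W)$ and $S_j=S_j(W)$, but does not know these maps. All randomness comes from $W$. We write

$$
v=\pi(1-\pi),\qquad \psi_i=\frac{W_i}{\pi}-\frac{1-W_i}{1-\pi},\qquad L_i(w)=|\{j:i\in S_j(w)\}|,
$$

so that $|S_j|$ is an in-degree and $L_i$ an out-degree. The positive constants $c$, $C$ and $d_0$ depend only on $\pi$.

**Assumption 1.** We have $|Y_j(w)|\le1$. Moreover, $Y_j(w)=Y_j(w')$ whenever $S_j(w)=S_j(w')$ and $w,w'$ agree on this set.

**Definition 1.** A set-valued map $S$ is a *stopping set* if $S(w')=S(w)$ whenever $w'$ agrees with $w$ on $S(w)$. A *stopping network* is one in which every $S_j$ is a stopping set.

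Fixed neighborhoods are stopping sets. So is any neighborhood built one unit at a time, if the choice of the next unit and the decision to stop depend only on the treatments of the units already included. These rules may be arbitrary, unknown and different for every $j$.

We study the estimator of Hu et al. (2022) with the realized network in place of the fixed one,

$$
\hat\tau=\frac1n\sum_{j=1}^nY_jZ_j,\qquad Z_j=\sum_{i\in S_j\setminus\{j\}}\psi_i. \tag{2}
$$

**Theorem 1.** *Fix a network. Then $E(\hat\tau)=\tau_{\rm AIE}$ for all $\pi\in(0,1)$ and all outcomes satisfying Assumption 1 if and only if it is a stopping network.*

The harder question is precision. Say that $F$ is *determined by* a stopping set $S$ if $F(w')=F(w)$ whenever $w'$ agrees with $w$ on $S(w)$. In a stopping network, $Y_jZ_j$ is determined by $S_j$. When neighborhoods are fixed and out-degrees are at most $b$, the variance of a sum of such terms is at most $b$ times the sum of their variances. The next result shows that this nearly survives adaptivity. Let $H_a=1+1/2+\cdots+1/a$.

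**Proposition 1.** *Let $F_j$ be determined by a stopping set $S_j$ for $j=1,\ldots,n$, with $|S_j(w)|\le a$ and $L_i(w)\le b$ for all $i,j,w$. Then*

$$
\operatorname{var}\Big(\sum_jF_j\Big)\le bH_a\sum_j\operatorname{var}(F_j).
$$

For comparison, the Efron–Stein inequality gives a factor of order $ab$ here. We next apply Proposition 1, together with two variants that allow unbounded degrees.

**Theorem 2.** *Suppose that Assumption 1 holds in a stopping network.*

(a) *If $|S_j(w)|\le a$ and $L_i(w)\le b$ for all $i,j,w$, then $\operatorname{var}(\hat\tau)\le abH_a/(vn)$.*

(b) *If $\max_jE(|S_j|^4)\le a^4$ and $E(\max_iL_i^2)\le b^2$, then $\operatorname{var}(\hat\tau)\le Cab\log(2a)/n$.*

(c) *If $\max_jE(|S_j|^4)\le a^4$ and $\max_iE(L_i)\le b$, then $\operatorname{var}(\hat\tau)\le Ca^2b/n$.*

To judge these bounds, consider three nested classes of stopping networks, all with $|S_j(w)|\le d$ for every $j$ and $w$:

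- $\mathcal F_d$ contains the networks that do not depend on $w$ and have $L_i\le d$ for all $i$.
- $\mathcal M_d$ contains those with $L_i(w)\le d$ for all $i$ and $w$.
- $\mathcal E_d$ contains those with $E(L_i)\le d$ for all $i$.

For a class $\mathcal N$, let $R(\mathcal N)=\inf_{\tilde\tau}\sup E\{(\tilde\tau-\tau_{\rm AIE})^2\}$. The infimum is over all estimators, biased or not. The supremum is over networks in $\mathcal N$ and outcomes satisfying Assumption 1.

**Theorem 3.** *For $d_0\le d\le n$,*

$$
c\,\frac{d^2}{n}\le R(\mathcal F_d)\le R(\mathcal M_d)\le C\,\frac{d^2\log d}{n},
$$

$$
c\min\Big(d,\frac{d^3}{n}\Big)\le R(\mathcal E_d)\le C\min\Big(d,\frac{d^3}{n}\Big).
$$

*The lower bounds remain true if the analyst is told $S_j(w)$ for every $j$ and $w$.*

Thus, with bounded realized degrees, the indirect effect can be estimated consistently for $d$ up to about $n^{1/2}$, just as on a known fixed network. With bounded expected out-degrees, this is possible if and only if $d=o(n^{1/3})$. The loss is due to congestion: about $d^2$ units can converge on the same contact, even though no contact is popular on average. In both classes, knowing all counterfactual neighborhoods improves the worst-case risk by at most a logarithmic factor.

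One might hope to replace the stopping property by the weaker requirement that the realized neighborhood suffices to explain the realized outcome. This is not possible for any estimator.

**Theorem 4.** *Consider all networks with $|S_j(w)|\le2$ and $L_i(w)\le2$, and all outcomes bounded by one such that $Y_j(w')=Y_j(w)$ whenever $w'$ agrees with $w$ on $S_j(w)$. For every $n\ge3$, the minimax mean-squared error for $\tau_{\rm AIE}$ over this class is at least $1/400$.*

**Remark 1.** The factor $H_a$ can be removed from Proposition 1 and Theorem 2(a) when all neighborhoods are built in a common order, that is, when $1\{i\in S_j(w)\}$ depends only on $w_1,\ldots,w_{i-1}$. Reveal the treatments in this order. At step $i$, only the at most $b$ martingales $E(F_j\mid W_1,\ldots,W_i)$ with $i\in S_j$ can move, so the claim follows from the Cauchy–Schwarz inequality and orthogonality of increments. Such networks include $\mathcal F_d$, and their minimax risk is therefore of exact order $d^2/n$.

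**Remark 2.** If $\psi_j$ is included in $Z_j$, then (2) estimates the sum of the average direct and indirect effects, which is the infinitesimal policy effect of Hu et al. (2022). Theorem 2 holds for this version with the same proof. Confidence intervals for $\tau_{\rm AIE}$ are given in Appendix A, and all theorems are proved in Appendix B.

## 3. Alternative Approaches and Related Work

Most design-based work takes the interference structure to be known and unaffected by treatment (Aronow and Samii, 2017). Li and Wager (2022) estimate (1) on a random graph drawn independently of the assignment, and Leung (2022) lets interference decay along a fixed graph. Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) develop minimax theory for exposure contrasts on fixed networks. Sävje, Aronow and Hudgens (2021) allow unknown interference, but target the direct effect.

Networks that respond to treatment are studied by Comola and Prina (2021) and Gao (2024), who use linear models and a pre-treatment network. The closest work is Wang et al. (2024). Apart from the bound on outcomes, our Assumption 1 is their definition of an endogenous interference graph. They estimate the total treatment effect under three further conditions: each edge depends only on the treatment of its source, responses are linear, and a known subgraph is present under every assignment. They leave open the case of edges that depend on other units' treatments, as well as variance estimation. Our results address both issues for the indirect effect in stopping networks, with no model for outcomes. The two settings are complementary, because in a stopping network an edge cannot depend on the treatment of its own source.

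Stopping sets are a standard notion in spatial probability (Zuyev, 1999), and include the sets of inputs read by decision trees. The sufficiency half of Theorem 1 is a Wald-type identity, closely related to score-function gradient estimators that omit irrelevant scores (Glynn, 1990; Schulman et al., 2015). For fixed neighborhoods, Proposition 1 without the logarithm is a classical counterpart of the inequalities of Finner (1992) and Gavinsky et al. (2015). Beck, Impagliazzo and Lovett (2012) and Alekseev et al. (2025) prove concentration results for collections of decision trees in which each input is read by few trees, and Theorem 2(c) is in that spirit.

Our proof of Proposition 1 starts from the first-level revealment inequality of Schramm and Steif (2010); see also O'Donnell and Servedio (2007). We apply it after randomly freezing treatments, a device used for other purposes by Eldan et al. (2022), and integrate over the frozen fraction. The lower bound for $\mathcal E_d$ borrows the idea of coalescing paths from Benjamini, Schramm and Wilson (2005).

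## 4. Models for Endogenous Interference

We now give three settings in which stopping networks arise. In each, outcomes may be any functions allowed by Assumption 1. We call $\bigcup_wS_j(w)$ the union neighborhood of $j$; it is what a method based on a fixed graph would need.

**Example 1.** Visitors call on sellers one at a time. Each visitor decides where to go next, and when to stop, using her own treatment and those of the sellers she has met. Her neighborhood, consisting of herself and these sellers, is a stopping set that can be read from a log of visits.

The gain over a fixed graph can be large. Let $2^r$ visitors hold distinct labels in $\{0,1\}^r$. In round $t=1,\ldots,r$, there is one new seller for each pair of labels that differ only in digit $t$. This seller meets the two visitors holding those labels, and they swap labels if the seller is treated. Then $n=2^r+r2^{r-1}$, and Theorem 2(a) applies with $a=r+1$ and $b=3$. By Remark 1, the variance of (2) is $O(\log n/n)$.

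On the other hand, each seller in the last round could meet any visitor. If all visitors have outcome one, the Horvitz–Thompson estimator based on union neighborhoods has variance at least $2^{r-1}4^r/(vn^2)$, which diverges like $n/\log^3n$.

**Example 2.** An infection spreads on a connected contact graph of maximum degree $\Delta$, and treated units do not transmit it. Let $S_j$ contain $j$ and every unit joined to $j$ by a path whose interior vertices are untreated. This is a stopping set, found by exploring outward from $j$ and halting at treated units. Every union neighborhood is the whole population.

The relation $i\in S_j$ is symmetric, so $L_i=|S_i|$. If $(1-\pi)(\Delta-1)<1$, then $|S_j|$ is dominated by the total size of a subcritical branching process with bounded offspring, and its moments are bounded uniformly in $n$. Theorem 2(c) then gives mean-squared error $O(1/n)$, whatever the initial infections and transmission dynamics.

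**Example 3.** Buyers arrive in a fixed order, each with a shortlist of items drawn up before randomization. A buyer's treatment may change how she ranks her shortlist, and she takes the best item still available. Her outcome depends on her treatment and her purchase.

If realized rankings are recorded, her purchase can be recomputed by going down her ranking and asking whether an earlier buyer who shortlisted each item took it. These questions are answered recursively, as in Nguyen and Onak (2008). The buyers whose rankings are consulted form a stopping set. Hence (2) is unbiased for the crowding-out effect in any finite market of this kind, and Theorem 2 bounds its error in terms of the size and overlap of the recursions.

## 5. Discussion

To estimate the average indirect effect, an analyst does not need to know who could have affected whom. A record of who did interact is enough, provided that each neighborhood is a stopping set. The record must include contacts that turned out not to matter, such as sellers visited without a purchase. Theorem 4 shows what can go wrong when only an explanation of the outcome is kept.

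The argument also covers finite changes in policy. Replace $Z_j$ in (2) by the likelihood ratio of the treatments in $S_j$ under probability $\pi'$ against $\pi$. The change of measure used in Lemma 2 below shows that the result is unbiased for the mean outcome under $\pi'$, and that each summand has second moment at most $\{1+(\pi'-\pi)^2/v\}^a$. By Proposition 1, a single experiment on a network in $\mathcal M_d$ therefore estimates this mean with variance $O(d\log d/n)$ whenever $|\pi'-\pi|\le d^{-1/2}$.

Two limitations remain. We do not know whether the logarithm in Theorem 3 is needed when neighborhoods are built in conflicting orders. Also, the stopping property has to be justified by knowledge of how interactions arise. It fails when treating a unit creates links from that unit, unless the record is enlarged to include links that could have formed. In such settings, further assumptions like those of Wang et al. (2024) remain relevant.

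## Appendix A. Confidence Intervals

For a network in $\mathcal M_d$, define

$$
\hat V_1=\frac1{n^2}\sum_i\Big(\sum_{j:\,i\in S_j}Y_jZ_j\Big)^2,\qquad \hat V_2=\frac{dH_d}{n^2}\sum_jY_j^2Z_j^2,\qquad \hat V=\min(\hat V_1,\hat V_2).
$$

The first is the leave-one-out Neyman jackknife of Park and Wager (2026), with realized neighborhoods in place of fixed ones. It does not use $d$. The second comes from Proposition 1 and controls the worst-case length of the interval.

**Theorem 5.** *Suppose that Assumption 1 holds for a network in $\mathcal M_d$, and that $s^2=n\operatorname{var}(\hat\tau)>0$. Let $\eta=n^{-1/2}(d^5/s^2+d^6/s^3)$.*

(a) *Both $\hat V_1$ and $\hat V_2$ have expectation at least $\operatorname{var}(\hat\tau)$, and $E(\hat V)\le d^2H_d/(vn)$.*

(b) *The Wasserstein distance between $n^{1/2}(\hat\tau-\tau_{\rm AIE})/s$ and a standard normal variable is at most $C\eta$.*

(c) *Along any sequence with $\pi$ fixed and $\eta\to0$, the interval $\hat\tau\pm z_{1-\alpha/2}\hat V^{1/2}$ has asymptotic coverage at least $1-\alpha$.*

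The condition $\eta\to0$ holds, for example, if $s$ is bounded away from zero and $d=o(n^{1/12})$. We do not claim that this range is sharp.

## Appendix B. Proofs

### B.1 Preliminaries

Write $\nabla_if(w)=f(w_i=1;w_{-i})-f(w_i=0;w_{-i})$, so that $E(f\psi_i)=E(\nabla_if)$. Let $\chi_i=v^{1/2}\psi_i$. The products $\chi_T=\prod_{i\in T}\chi_i$ form an orthonormal basis, and we write $f=\sum_T\hat f(T)\chi_T$. The Efron–Stein inequality states that

$$
\operatorname{var}(f)\le v\sum_iE\{(\nabla_if)^2\}\le\sum_iE\{(f-f_i)^2\}
$$

for any functions $f_i$ not depending on $w_i$.

For a stopping set $S$, the *cell* of $w$ is the set of assignments that agree with $w$ on $S(w)$. The cells partition $\{0,1\}^n$, and a function is determined by $S$ exactly when it is constant on cells.

**Lemma 1.** *Let $F$ be determined by a stopping set $S$, and let $\delta_i=\operatorname{pr}(i\in S)$.*

(i) *For any fixed set $A$, neither $1\{S\cap A=\emptyset\}$ nor $F\,1\{S\cap A=\emptyset\}$ depends on $w_A$.*

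(ii) *The variables $\chi_i1\{i\in S\}$ are orthogonal, with mean zero and variance $\delta_i$.*

(iii) *We have $E(F\chi_i)=0$ if $\delta_i=0$, and $\sum_{i:\delta_i>0}\{E(F\chi_i)\}^2/\delta_i\le\operatorname{var}(F)$.*

*Proof.* If $S(w)\cap A=\emptyset$, then changing $w_A$ does not leave the cell of $w$. This proves (i). In particular, $1\{i\in S\}$ is independent of $W_i$, which gives the mean and variance in (ii). For $i\ne k$, write

$$
1\{i,k\in S\}=1-1\{i\notin S\}-1\{k\notin S\}+1\{S\cap\{i,k\}=\emptyset\}.
$$

By (i), each term on the right is free of $w_i$ or free of $w_k$. Its product with $\chi_i\chi_k$ therefore has mean zero, which proves orthogonality. Finally, (i) gives $E(F\chi_i)=E(F\chi_i1\{i\in S\})$, so (iii) is Bessel's inequality for $F-E(F)$. ∎

**Lemma 2.** *In a stopping network, $E(Z_j^2)\le E(|S_j|)/v$. If $E(|S_j|^4)\le a^4$, then $E(Z_j^6)\le Ca^3$.*

*Proof.* The first claim follows from Lemma 1(ii). For the second, let $m(\theta)=E(e^{\theta\psi_i})$, and tilt each treatment other than $W_j$ by the density $e^{\theta\psi_i}/m(\theta)$. This multiplies the probability of each cell of $S_j$ by $e^{\theta Z_j}/m(\theta)^{|S_j|-1}$. The tilted probabilities sum to one, and $m(\theta)\le\exp\{\theta^2/(8v^2)\}$ by Hoeffding's lemma. Hence

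$$
E\exp\{\theta Z_j-\theta^2|S_j|/(8v^2)\}\le1\qquad(\theta\in\mathbb R).
$$

Optimizing over $\theta$ gives $\operatorname{pr}(|Z_j|>x,\ |S_j|\le t)\le2\exp(-2v^2x^2/t)$. Take $x=ya^{1/2}$ and $t=ay^{7/4}$, and apply Markov's inequality to $|S_j|^4$. Then

$$
\operatorname{pr}(|Z_j|>ya^{1/2})\le y^{-7}+2\exp(-2v^2y^{1/4}).
$$

Integrating against $6y^5\,dy$ over $y\ge1$ proves the claim. ∎

### B.2 Proof of Theorem 1

Since $\tau_{\rm AIE}=n^{-1}\sum_j\sum_{i\ne j}E(Y_j\psi_i)$ and $j\in S_j$,

$$
\tau_{\rm AIE}-E(\hat\tau)=\frac1n\sum_{j}\sum_iE(Y_j1\{i\notin S_j\}\psi_i). \tag{3}
$$

In a stopping network, $Y_j$ is determined by $S_j$, so every term vanishes by Lemma 1(i).

Conversely, fix $j$ and $w$, and let $T=S_j(w)$. Take $Y_j$ to be the indicator of $B=\{w':S_j(w')=T,\ w'_T=w_T\}$, and set all other outcomes to zero. Assumption 1 holds. Put $g(\pi)=\operatorname{pr}_\pi(B\mid W_T=w_T)$. Because $\psi_i$ is the score of $W_i$, the right side of (3) equals $n^{-1}\operatorname{pr}_\pi(W_T=w_T)g'(\pi)$.

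Unbiasedness thus makes $g$ constant on $(0,1)$. The constant is positive because $w\in B$, and it equals $\lim_{\pi\to0}g(\pi)\in\{0,1\}$. So $g\equiv1$, which means that every $w'$ agreeing with $w$ on $T$ has $S_j(w')=T$. ∎

### B.3 Proof of Proposition 1

Let $G=\sum_jF_j$ and $L^*=\max_iL_i$. For $u\in(0,1)$, let $A$ be a random set, independent of $W$, that contains each unit independently with probability $u$. Let $\mathcal G_u$ be generated by $A$ and the treatments outside $A$. For any $f$ and $i\in A$,

$$
E(f\mid\mathcal G_u)=\sum_{T:\,T\cap A=\emptyset}\hat f(T)\chi_T,\qquad E(f\chi_i\mid\mathcal G_u)=\sum_{T:\,T\cap A=\{i\}}\hat f(T)\chi_{T\setminus\{i\}}.
$$

Orthonormality then gives

$$
E\{\operatorname{var}(f\mid\mathcal G_u)\}=\sum_T\{1-(1-u)^{|T|}\}\hat f(T)^2, \tag{4}
$$

$$
E\Big[\sum_{i\in A}\{E(f\chi_i\mid\mathcal G_u)\}^2\Big]=\sum_{T\ne\emptyset}|T|\,u(1-u)^{|T|-1}\hat f(T)^2. \tag{5}
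$$

The integral of (5) against $du/u$ over $(0,1)$ is exactly $\operatorname{var}(f)$.

Now condition on $\mathcal G_u$. As a function of $w_A$, the set $S_j\cap A$ is a stopping set, and it determines $F_j$. For $i\in A$, let $\delta_{ij}=\operatorname{pr}(i\in S_j\mid\mathcal G_u)$, so that $\sum_j\delta_{ij}\le E(L^*\mid\mathcal G_u)$. Terms with $\delta_{ij}=0$ can be omitted by Lemma 1(iii), and the Cauchy–Schwarz inequality gives

$$
\{E(G\chi_i\mid\mathcal G_u)\}^2\le E(L^*\mid\mathcal G_u)\sum_j\frac{\{E(F_j\chi_i\mid\mathcal G_u)\}^2}{\delta_{ij}}.
$$

Sum over $i\in A$ and apply Lemma 1(iii) conditionally to each $F_j$. Taking expectations and integrating against $du/u$, we obtain

$$
\operatorname{var}(G)\le\sum_j\int_0^1E\{E(L^*\mid\mathcal G_u)\operatorname{var}(F_j\mid\mathcal G_u)\}\,\frac{du}{u}. \tag{6}
$$

So far we have used no bound on the degrees.

If $L^*\le b$, then (4), (6) and the identity $\int_0^1\{1-(1-u)^k\}\,du/u=H_k$ give

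$$
\operatorname{var}(G)\le b\sum_j\sum_{T\ne\emptyset}H_{|T|}\hat F_j(T)^2.
$$

Each $F_j$ is a linear combination of indicators of cells, and each of these depends on at most $a$ coordinates. Therefore $\hat F_j(T)=0$ for $|T|>a$, and the result follows. ∎

### B.4 Proof of Theorem 2

Let $F_j=Y_jZ_j$ and $G=n\hat\tau$. Part (a) follows from Proposition 1, since $\operatorname{var}(F_j)\le E(Z_j^2)\le a/v$ by Lemma 2.

For (b) and (c), Lemma 2 and Hölder's inequality give

$$
E(Z_j^4)\le Ca^2,\qquad E(|S_j|Z_j^4)\le Ca^3,\qquad E(|S_j|Z_j^2)\le Ca^2. \tag{7}
$$

*Part (b).* By Lemma 1(i), the event $\{S_j\cap A=\emptyset\}$ is $\mathcal G_u$-measurable, and on it $F_j$ has conditional variance zero. Thus

$$
\operatorname{var}(F_j\mid\mathcal G_u)\le E(Z_j^21\{S_j\cap A\ne\emptyset\}\mid\mathcal G_u).
$$

Also, $\operatorname{pr}(S_j\cap A\ne\emptyset\mid W)\le\min(1,u|S_j|)$. By the Cauchy–Schwarz and Jensen inequalities and (7), the expectation in (6) is at most

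$$
b\,[E\{Z_j^4\min(1,u|S_j|)\}]^{1/2}\le Cab\min(1,ua)^{1/2}.
$$

Since $\int_0^1\min(1,ua)^{1/2}\,du/u=2+\log a$, the claim follows.

*Part (c).* Let $W'$ be an independent copy of $W$. Fix $j,k$, and define the events

$$
O=\{S_j(W)\cap S_k(W)\ne\emptyset\},\qquad O'=\{S_j(W)\cap S_k(W')\ne\emptyset\}.
$$

A cell of $S_j$ and a cell of $S_k$ that fix disjoint sets of coordinates are independent events. Summing over such pairs of cells shows that, for $f$ determined by $S_j$ and $g$ determined by $S_k$,

$$
E\{f(W)g(W)1_{O^c}\}=E\{f(W)g(W')1_{O'^c}\}. \tag{8}
$$

Taking $(f,g)=(F_j,F_k)$ gives

$$
\operatorname{cov}(F_j,F_k)=E\{F_j(W)F_k(W)1_O\}-E\{F_j(W)F_k(W')1_{O'}\}.
$$

Bound both products using $|xy|\le(x^2+y^2)/2$, and apply (8) to $(F_j^2,1)$ and $(1,F_k^2)$. This yields

$$
\operatorname{cov}(F_j,F_k)\le E[\{F_j(W)^2+F_k(W')^2\}1_{O'}].
$$

Given $W$, the probabilities of $O'$, summed over $k$, are at most $\sum_{i\in S_j(W)}E(L_i)\le b|S_j(W)|$. By symmetry, $\operatorname{var}(G)\le2b\sum_jE(|S_j|F_j^2)$, and (7) completes the proof. ∎

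### B.5 Proof of Theorem 3

The upper bounds follow from Theorems 1 and 2, together with the zero estimator. The risk of the latter is $\tau_{\rm AIE}^2\le\max_jE(Z_j^2)\le d/v$. For the lower bounds, we use the following two-prior argument.

**Lemma 3.** *Suppose that a target has the form $\tau=\sum_\ell c_\ell\sigma_\ell$, where the $\sigma_\ell\in\{-1,1\}$ are unknown, $c_\ell\ge0$ and $\sum_\ell c_\ell=\kappa$. Suppose that the data are a function of $W$ and $\{\sigma_\ell:\ell\in D(W)\}$, where $E|D(W)|\le m$ and $m\ge1$. If $\sum_\ell c_\ell^2\le\kappa^2/(192m)$, then the minimax mean-squared error is at least $\kappa^2/(192m)$.*

*Proof.* Let $\gamma=1/(4m^{1/2})$. Consider the two priors under which the signs are independent with common mean $\gamma$ or $-\gamma$. The Kullback–Leibler divergence between the resulting laws of the data is at most

$$
m\gamma\log\{(1+\gamma)/(1-\gamma)\}\le3m\gamma^2=3/16.
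$$

By Pinsker's inequality, their total variation distance is below $1/3$. Every test between the priors therefore has average error probability at least $1/3$. Hence every estimator has average squared distance at least $\kappa^2\gamma^2/3$ from the prior mean $\pm\kappa\gamma$ of $\tau$.

The prior variance of $\tau$ is at most $\sum_\ell c_\ell^2$. Using $(x-y)^2\ge(x-z)^2/2-(y-z)^2$, the Bayes risk is at least $\kappa^2/(96m)-\sum_\ell c_\ell^2$. ∎

*Common construction.* Let $n'=\lfloor n/3\rfloor$ and $h=\lfloor d/4\rfloor$. Choose three disjoint groups of $n'$ units, called recipients, signals and routers. Form $\lfloor n'/h\rfloor$ disjoint blocks of $h$ signals, and assign each recipient $j$ a block $B_j$, with at most $2h$ recipients per block. Put

$$
U_j=\sum_{i\in B_j}\psi_i,\qquad q_j=\tfrac12\{\operatorname{sign}(U_j)-E\operatorname{sign}(U_j)\}.
$$

Then $|q_j|\le1$ and $E(q_j)=0$. Moreover,

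$$
\kappa_0:=E(q_jU_j)=\tfrac12E|U_j|\ge\tfrac12\{E(U_j^2)\}^{3/2}\{E(U_j^4)\}^{-1/2}\ge cd^{1/2}.
$$

At least $n'/2$ recipients will be active. An active recipient reads a stopping set of at most $h$ routers, whose treatments determine a label $\ell_j(w)$. Its neighborhood consists of itself, $B_j$ and these routers, and its outcome is $Y_j=\sigma_{\ell_j}q_j$. Every other unit has $S_j=\{j\}$ and $Y_j=0$. All in-degrees, and the out-degrees of all non-routers, are at most $2h+1\le d$.

Because $q_j$ has mean zero and depends only on the treatments in $B_j$, only these treatments contribute to (1). Thus

$$
\tau_{\rm AIE}=\sum_\ell c_\ell\sigma_\ell,\qquad c_\ell=\frac{\kappa_0}{n}\sum_{j\text{ active}}\operatorname{pr}(\ell_j=\ell),\qquad\kappa=\sum_\ell c_\ell\ge cd^{1/2}.
$$

The data involve only the signs of realized labels. The network does not depend on the signs, so it may be revealed to the analyst.

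*The class $\mathcal F_d$.* Form $m=\lfloor n'/h\rfloor$ disjoint groups of $h$ routers, and let each group be read in full by its own $h$ recipients. The label consists of the group and its treatment vector. Exactly $m$ labels are realized, and $\sum_\ell c_\ell^2=(1-2v)^h\kappa^2/m$. For $d\ge d_0$, Lemma 3 applies and gives risk at least $c\kappa^2/m\ge cd^2/n$.

*The class $\mathcal E_d$.* Let $k=\min(h,\lfloor n'^{1/2}\rfloor)$, and form $m_0=\lfloor n'/k^2\rfloor$ disjoint clusters of $k^2$ recipients and $k^2$ routers. Within a cluster, index the routers by a layer $t$ and a position $x$, both in $\{1,\ldots,k\}$. Fix permutations $f_{t,0}$ and $f_{t,1}$ of the positions for each $t$.

Start $k$ recipients at each position of the first layer. A recipient at position $x$ in layer $t$ reads router $(t,x)$ and moves to position $f_{t,e}(x)$, where $e$ is that router's treatment. Its label consists of the cluster and its position after $k$ moves.

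Positions on entering a layer are independent of that layer's treatments, and $f_{t,0}$, $f_{t,1}$ are permutations. By induction, the expected number of recipients at every position is $k$ at every stage. Thus each router has $E(L_i)=k+1\le d$, and $c_\ell=\kappa/(m_0k)$ for all labels.

We now choose the permutations so that few labels are realized. Draw them independently and uniformly, and let $N_t$ be the number of occupied positions on entering layer $t$. Suppose that $N^{(0)}$ of these positions have untreated routers and $N^{(1)}$ have treated routers. The two sets are mapped to independent uniform subsets, whose expected overlap is $N^{(0)}N^{(1)}/k$. Therefore

$$
E(N_{t+1}\mid N_t)=N_t-vN_t(N_t-1)/k.
$$

With $\mu_t=E(N_t)-1$, Jensen's inequality gives

$$
\mu_{t+1}\le\mu_t-v\mu_t^2/k\le\frac{\mu_t}{1+v\mu_t/k}.
$$

Iterating $k$ times yields $\mu_{k+1}\le1/v$. Some fixed choice of permutations therefore has $E(N_{k+1})\le1+1/v$, and we use it in every cluster.

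Take $m=m_0(1+1/v)$. Since $\sum_\ell c_\ell^2=\kappa^2/(m_0k)$, Lemma 3 applies once $k\ge192(1+1/v)$, which holds for $d_0\le d\le n$. The risk is at least

$$
c\kappa^2/m_0\ge cdk^2/n\ge c\min(d,d^3/n). \qquad ∎
$$

### B.6 Proof of Theorem 4

Take $k=\lfloor n/3\rfloor$ recipients and $N=n-k\ge2k$ sources. Sources have $S_i=\{i\}$ and outcome zero. We compare two priors.

Under the first, $\rho$ is a uniformly random injection from recipients to sources, $S_j(w)=\{j,\rho(j)\}$ and $Y_j(w)=w_{\rho(j)}$. Here $\tau_{\rm AIE}=k/n$.

Under the second, the outcomes of recipients are constants $y_j$, drawn independently from $\operatorname{Bernoulli}(\pi)$, so $\tau_{\rm AIE}=0$. For each $w$, draw $\rho_w$ uniformly among the injections with $w_{\rho_w(j)}=y_j$ for all $j$, or arbitrarily if there are none. Set $S_j(w)=\{j,\rho_w(j)\}$.

Both priors are supported on the stated class. Given $(W,Y)$, the realized injection is uniform on the compatible injections under both priors, whenever any exist. It therefore suffices to compare the laws of $(W,Y)$.

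Let $p(1)=\pi$ and $p(0)=1-\pi$. The likelihood ratio of the first law against the second is

$$
E_\rho\prod_j\frac{1\{Y_j=W_{\rho(j)}\}}{p(Y_j)}.
$$

With $\rho'$ an independent copy of $\rho$, its second moment under the second law is

$$
E\prod_j\frac{1\{W_{\rho(j)}=W_{\rho'(j)}\}}{p(W_{\rho(j)})}.
$$

The arcs $\rho(j)\to\rho'(j)$ form disjoint paths and cycles. After averaging over $W$, each path contributes a factor 1 and each cycle a factor 2.

Fix $\rho$ and reveal $\rho'$ one value at a time. When $l$ values have been revealed, exactly one of the $N-l$ available choices closes a cycle. So the second moment equals

$$
\prod_{l=0}^{k-1}\Big(1+\frac1{N-l}\Big)=\frac{N+1}{N-k+1}\le2.
$$

The total variation distance is thus at most $1/2$. Any estimator then errs by at least $k/(2n)$ with average probability at least $1/4$. Since $k/n\ge1/5$, its worst-case risk is at least $1/400$. ∎

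### B.7 Proof of Theorem 5

Let $F_j=Y_jZ_j$, $G=\sum_jF_j$ and $\sigma^2=\operatorname{var}(G)=ns^2$. We have $|F_j|\le M:=d/v$.

*Part (a).* Put $\Lambda_i=\sum_{j:i\in S_j}F_j$. By Lemma 1(i), $G-\Lambda_i$ does not depend on $w_i$, so the Efron–Stein inequality gives $E(\hat V_1)\ge\operatorname{var}(\hat\tau)$. Proposition 1 gives the same for $\hat V_2$. Lemma 2 gives $E(\hat V)\le E(\hat V_2)\le d^2H_d/(vn)$.

*Part (b).* We first show that, for every $w$ and $k$,

$$
|\nabla_kG(w)|\le D_1:=2dM,\qquad\sum_i|\nabla_i\nabla_kG(w)|\le D_2:=40d^2M. \tag{9}
$$

The first bound holds because flipping $w_k$ changes at most $d$ summands. For the second, let $w^i$ denote $w$ with coordinate $i$ flipped. We count the pairs $(i,j)$ with $\nabla_i\nabla_kF_j(w)\ne0$; all of them have $i\ne k$.

If $k\in S_j(w)$, then such a pair has $i\in S_j(w)\cup S_j(w^k)$. There are at most $2d^2$ pairs of this kind.

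If $k\notin S_j(w)$, then such a pair has $k\in S_j(w^i)$, and hence $i\in S_j(w)$. Let $N$ be the number of pairs of this kind. Obtain $\tilde w$ by flipping each coordinate of $w$ independently with probability $p=1/(4d)$. For each pair, consider the event that $i$ is the only flipped coordinate in $S_j(w)\cup S_j(w^i)$. It has probability at least $p(1-p)^{2d}\ge1/(8d)$, and it implies $k\in S_j(\tilde w)$. For fixed $j$ these events are disjoint, so $N/(8d)\le E\{L_k(\tilde w)\}\le d$.

There are thus at most $10d^2$ pairs in all. Each contributes at most $4M$, which proves (9).

The rest is a second-order Poincaré argument in the style of Chatterjee (2008) and Krokowski et al. (2017). Let $Kf(w)$ be the mean of $f$ after drawing $u$ uniformly from $(0,1)$ and resampling each coordinate of $w$ independently with probability $u$. Then $K\chi_T=\chi_T/(|T|+1)$, and expanding in the basis gives

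$$
\operatorname{cov}(f,g)=v\sum_iE(\nabla_if\cdot K\nabla_ig). \tag{10}
$$

Put $X=\{G-E(G)\}/\sigma$ and $Q=v\sum_i\nabla_iX\cdot K\nabla_iX$, so that $E(Q)=1$.

By Stein's method, the Wasserstein distance is at most the supremum of $|E\{\phi'(X)-X\phi(X)\}|$ over functions with $|\phi'|\le1$ and $|\phi''|\le2$ (Chen, Goldstein and Shao, 2011, Lemma 2.4). Taylor's theorem gives $|\nabla_i\phi(X)-\phi'(X)\nabla_iX|\le D_1^2/\sigma^2$. By (10), the distance is therefore at most

$$
\operatorname{var}(Q)^{1/2}+nD_1^3/\sigma^3.
$$

Since $|\nabla_kKf|\le K|\nabla_kf|$ pointwise, (9) implies $|\nabla_kQ|\le2vD_1D_2/\sigma^2$. The Efron–Stein inequality then gives $\operatorname{var}(Q)^{1/2}\le n^{1/2}D_1D_2/\sigma^2$. Substituting the values of $D_1$ and $D_2$ yields the bound $C\eta$.

*Part (c).* Flipping one treatment changes $(F_j,S_j)$ for at most $d$ units. The resulting absolute changes in the $\Lambda_i$ sum to at most $2d^2M$, while $|\Lambda_i|\le dM$ always. Thus $n^2\hat V_1$ changes by at most $4d^3M^2$. Similarly, $n^2\hat V_2$ changes by at most $d^2H_dM^2\le d^3M^2$.

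By the Efron–Stein inequality, both $\hat V_1/\operatorname{var}(\hat\tau)$ and $\hat V_2/\operatorname{var}(\hat\tau)$ have standard deviation at most $C\eta$. By (a), both have mean at least one. Hence $\operatorname{pr}\{\hat V\ge(1-\epsilon)\operatorname{var}(\hat\tau)\}\to1$ for every $\epsilon>0$, and the coverage claim follows from (b). ∎
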